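\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ts}{Ts}
\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\title{On the existence of Thom series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feh\'er and Rim\'anyi showed that the Thom polynomials of all singularities with a given local algebra are specializations of one formal power series. We give a short proof, valid for every finite dimensional local algebra. When the source bundle is trivial, the series is obtained by multiplying out an Euler class, and its coefficients are ordinary Chern numbers. Trivial unfolding reduces the general case to this one.
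\end{abstract}

\maketitle

\section{Introduction}

The points at which a sufficiently generic holomorphic map has a prescribed singularity represent a cohomology class of the source manifold. By an observation of Thom \cite{Tho56}, this class is a universal polynomial in the Chern classes of the source and the target. If the singularity is specified by its local algebra $Q$, we get one such Thom polynomial for each pair of dimensions $(n,m)$ in which $Q$ occurs.

Feh\'er and Rim\'anyi \cite[Theorem 4.1]{FR07} discovered that all these polynomials come from a single series $\ts_Q$ in variables $d_i$, $i\in\Z$. One substitutes $d_i=c_{i+m-n+1}$, where the $c_j$ are the quotient Chern classes. For instance, the series of $\C[x]/(x^3)$ begins $d_0^2+d_{-1}d_1+2d_{-2}d_2$, which gives $c_1^2+c_2$ when $m=n$. Their proof compares consecutive values of $m$ by means of avoiding ideals and lowering operators, and it assumes that a normal Euler class does not vanish. They removed this assumption in \cite{FR12}, using the equivariant localization over a singular base developed by B\'erczi and Szenes \cite{BS12}. Kazarian \cite{Kaz17} gave another proof, based on his non-associative Hilbert scheme. See \cite{Ohm25} for a survey.

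Both later proofs write the Thom polynomial as a push-forward from a partial resolution due to Damon \cite{Dam72}, and most of their work goes into evaluating this push-forward. The point of the present paper is that it need not be evaluated. If the source bundle is trivial, the push-forward is an ordinary integral over a projective variety which does not depend on $m$, and the integrand already has the required form (Section~\ref{source}). Any source bundle can be made trivial by adding a complement to both the source and the target, and this does not change the Thom polynomial (Section~\ref{unfolding}). These two facts give Theorem~\ref{main}, with no assumption on Euler classes. They also give the Thom-Damon theorem, that only the quotient classes occur, which is an input of \cite{FR07}.

Each ingredient is classical, and we prove what we need of them. What we add is the way they are combined; the credits are collected in Remark~\ref{credit}.

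\section{Thom polynomials with trivial source}\label{source}

Cohomology has integer coefficients. If a linear algebraic group $G$ acts on a smooth complex variety $V$, an invariant closed subvariety $Z$ has a class $[Z]\in H^*_G(V)$, compatible with restriction to subgroups. We use the following standard properties, see \cite{EG98}, \cite{AF24}. All maps are algebraic and equivariant.
\begin{itemize}
\item If $\rho$ is a submersion, for example an open embedding, then $\rho^*[Z]=[\rho^{-1}(Z)]$.
\item If $\pi$ is proper, and generically one-to-one on $Z$, then $\pi_*[Z]=[\pi(Z)]$.
\item The class of a subbundle in a vector bundle is the Euler class of the quotient bundle.
\end{itemize}
If $V$ is a representation, restriction to any fixed point is the standard identification $H^*_G(V)=H^*(BG)$.

Fix a finite dimensional commutative local $\C$-algebra $Q$ with maximal ideal $N$, and put
\[\delta=\dim Q,\qquad \mu=\dim N=\delta-1,\qquad \gamma=\dim\Aut(Q).\]
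Let $\OO_n$ be the ring of function germs on $(\C^n,0)$ and $\mm$ its maximal ideal. The local algebra of a germ $f:(\C^n,0)\to(\C^m,0)$ is $\OO_n/(f)$, where $(f)$ is the ideal generated by the components $f_1,\ldots,f_m$. We call $(n,m)$ \emph{admissible} if some such germ has local algebra isomorphic to $Q$.

To work in finite dimensions, fix $k\geq\delta$ and let
\[J_n=\mm/\mm^{k+1},\qquad V(n,m)=J_n\otimes\C^m,\]
\[\eta(n,m)=\{f\in V(n,m): J_n/(f)\cong N\}.\]
A germ has local algebra $Q$ exactly when its $k$-jet lies in $\eta(n,m)$. Indeed, if either $\OO_n/(f)$ or $\OO_n/((f)+\mm^{k+1})$ has dimension $\delta$, then $\mm^k\subset (f)+\mm^{k+1}$, and the two algebras coincide by Nakayama's lemma.

For admissible $(n,m)$ the closure of $\eta(n,m)$ is irreducible, as we will see in Proposition~\ref{trivial}. Its class is the \emph{Thom polynomial}
\[\tp_Q(n,m)\in H^*_{GL(n)\times GL(m)}(V(n,m))=\Z[a_1,\ldots,a_n,b_1,\ldots,b_m],\]
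where $a_i$ and $b_i$ are the Chern classes of the source and the target. Increasing $k$ replaces $\eta(n,m)$ by its preimage under a linear surjection, so the choice of $k$ is irrelevant. The \emph{quotient classes} are defined by
\[1+c_1+c_2+\ldots=\frac{1+b_1+\ldots+b_m}{1+a_1+\ldots+a_n}.\]
Chern classes of index $0$ are $1$, and those of negative index are $0$. For complex vector bundles $A$ and $B$ of ranks $n$ and $m$ over the same base, $\tp_Q(A,B)$ denotes the value of $\tp_Q(n,m)$ at $a_i=c_i(A)$, $b_i=c_i(B)$.

\medskip

Suppose now that the algebra $N$ can be generated by $r$ elements. Let $\Gr$ be the Grassmannian of linear subspaces $I\subset J_r$ of codimension $\mu$, and let $Y_r\subset\Gr$ be the closure of the set of ideals with $J_r/I\cong N$. These ideals are the kernels of the surjective homomorphisms $J_r\to N$. Such a homomorphism is the same as a generating $r$-tuple of $N$, and these tuples form a nonempty open subset of a vector space of dimension $r\mu$. Two surjections have the same kernel exactly when they differ by an automorphism of $N$, which is then unique. Hence $Y_r$ is irreducible, and
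\[\dim Y_r=r\mu-\gamma.\]
Every point of $Y_r$ is an ideal, because this is a closed condition.

\begin{definition}
Let $t_1,\ldots,t_\mu$ be the Chern roots of the bundle $E$ on $\Gr$ with fiber $J_r/I$. We set
\begin{equation}\label{S}
S_r=\int_{Y_r}\ \prod_{j=1}^{\mu}\big(d_{r-1}+d_{r-2}\,t_j+d_{r-3}\,t_j^2+\ldots\big).
\end{equation}
\end{definition}

The integral is taken in ordinary cohomology, so only the part of degree $\dim Y_r$ in the $t_j$ contributes. Thus $S_r$ is a polynomial with integer coefficients in the variables $d_i$, $i<r$. Each of its terms has $\mu$ factors and, with $\deg d_i=i$, has degree
\[\mu(r-1)-\dim Y_r=\gamma-\mu.\]

\begin{proposition}\label{trivial}
Let $(r,m)$ be admissible. Then $\overline{\eta(r,m)}$ is irreducible of codimension $(m-r)\mu+\gamma$. For the trivial bundle $\C^r$ and any bundle $B$ of rank $m$,
\[\tp_Q(\C^r,B)=S_r\big|_{d_i=c_{i+m-r+1}(B)}.\]
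\end{proposition}

\begin{proof}
Write $V=V(r,m)$, and consider Damon's variety
\[Z=\{(I,f)\in Y_r\times V: f_1,\ldots,f_m\in I\}\]
and the proper projection $\pi:\Gr\times V\to V$. Being a vector bundle over $Y_r$, the variety $Z$ is irreducible, of dimension $r\mu-\gamma+\dim V-m\mu$.

On $Z$ we have $(f)\subset I$. Equality is a maximal rank condition, so it holds on an open subset, which is nonempty by admissibility. At a point of this subset, $I$ is the only ideal of codimension $\mu$ containing the $f_j$. So $\pi$ is generically one-to-one on $Z$. A general point of $Z$ also has $J_r/I\cong N$, and therefore maps into $\eta(r,m)$. Since $\pi(Z)$ is closed and contains $\eta(r,m)$, it equals $\overline{\eta(r,m)}$. This proves the first statement.

Setting the $a_i$ to zero means restricting the group to $GL(m)$. This group acts trivially on $\Gr$, so $H^*_{GL(m)}(\Gr\times V)=H^*(\Gr)[b_1,\ldots,b_m]$, and $\pi_*$ is ordinary integration of the coefficients. Now $Z$ is the restriction to $Y_r$ of a subbundle of $\Gr\times V$ with quotient $E\otimes\C^m$. Hence $[Z]=[Y_r]\cdot e(E\otimes\C^m)$, and
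\[\big[\,\overline{\eta(r,m)}\,\big]=\pi_*[Z]=\int_{Y_r}\ \prod_{j=1}^{\mu}\big(b_m+b_{m-1}\,t_j+\ldots+t_j^m\big).\]
This is (\ref{S}) with $d_i=b_{i+m-r+1}$.
\end{proof}

\section{Trivial unfolding}\label{unfolding}

The germs $f(x)$ and $(f(x),z)$, where $z\in\C^s$, have isomorphic local algebras. So if $(n,m)$ is admissible, then so is $(n+s,m+s)$. The corresponding property of Thom polynomials is well known.

\begin{proposition}\label{unfold}
Let $(n,m)$ be admissible, and let $A$, $B$, $P$ be bundles of ranks $n$, $m$, $s$. Then $\tp_Q(A\oplus P,B\oplus P)=\tp_Q(A,B)$.
\end{proposition}

\begin{proof}
It suffices to prove the universal identity in $H^*(BG)$, for $G=GL(n)\times GL(m)\times GL(s)$. Write the elements of $V(n+s,m+s)$ as pairs of polynomial maps $F(x,z)$, $g(x,z)$ with values in $\C^m$ and $\C^s$. The factor $GL(s)$ acts both on $z$ and on the values of $g$.

Let $U$ be the invariant open set where $\partial g/\partial z$ is invertible at the origin. On $U$ the equation $g(x,z)=0$ has a unique solution germ $z=\zeta_g(x)$ with $\zeta_g(0)=0$, and its Taylor coefficients are regular functions of $g$. Taking $k$-jets we obtain an equivariant map
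\[\rho:U\to V(n,m),\qquad (F,g)\mapsto F(x,\zeta_g(x)).\]
For fixed $g$ it is linear and surjective in $F$, so it is a submersion. Eliminating $z$ gives $\OO_{n+s}/(F,g)\cong\OO_n/(F(x,\zeta_g(x)))$, and hence
\[U\cap\eta(n+s,m+s)=\rho^{-1}(\eta(n,m)).\]
Since $\rho$ is open, the same holds for the closures. Therefore
\[\big[\,\overline{\eta(n+s,m+s)}\,\big]\big|_U=\rho^*\big[\,\overline{\eta(n,m)}\,\big].\]
Restricting to the fixed point $(F,g)=(0,z)$ of $U$ gives the identity.
\end{proof}

\section{Thom series}\label{series}

\subsection{The existence theorem.}

\begin{theorem}\label{main}
Let $Q$ be a finite dimensional commutative local $\C$-algebra. There is a formal power series $\ts_Q$ with integer coefficients in the variables $d_i$, $i\in\Z$, with the following properties.
\begin{enumerate}
\item Every term has $\delta-1$ factors and degree $\gamma-\delta+1$.
\item For every admissible $(n,m)$, the substitution $d_i=c_{i+m-n+1}$ turns $\ts_Q$ into $\tp_Q(n,m)$.
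\item If $N$ can be generated by $r$ elements, then setting $d_i=0$ for all $i\geq r$ turns $\ts_Q$ into $S_r$.
\end{enumerate}
\end{theorem}

By (1), only finitely many terms survive the substitution in (2), and the result is homogeneous of degree $(m-n)\mu+\gamma$.

\begin{proof}
Let $N$ be generated by $r$ elements. Then $(r,m)$ is admissible for all large $m$. For the universal bundle $B$ of rank $m$, Proposition~\ref{unfold} gives $\tp_Q(\C^r,B)=\tp_Q(\C^{r+1},B\oplus\C)$. So by Proposition~\ref{trivial} the polynomials $S_r$ and $S_{r+1}$ agree after the substitution $d_i=b_{i+m-r+1}$. This substitution sends $d_r$ to $b_{m+1}=0$. If $m$ is large, it sends the finitely many other variables that occur to distinct members of $b_1,\ldots,b_m$. Hence
\[S_r=S_{r+1}\big|_{d_r=0}.\]
Thus (3) defines a series $\ts_Q$, and it inherits (1) from the $S_r$.

To prove (2), take $r$ large, and let $A$ and $B$ be the tautological subbundles on $\Gr_n(\C^r)\times\Gr_m(\C^r)$. Let $P$ be the orthogonal complement of $A$ in $\C^r$. The bundle $B\oplus P$ has rank $r+m-n$ and total Chern class $c(B)/c(A)$. Its Chern classes are therefore the quotient classes $c_j$, and $c_{i+m-n+1}=0$ on this base for $i\geq r$. By Proposition~\ref{unfold}, Proposition~\ref{trivial} and (3), in this order,
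\[\tp_Q(A,B)=\tp_Q(\C^r,B\oplus P)=S_r\big|_{d_i=c_{i+m-n+1}}=\ts_Q\big|_{d_i=c_{i+m-n+1}}.\]
For $r$ large the Chern classes of $A$ and $B$ satisfy no relation in degree $(m-n)\mu+\gamma$, so this is the required identity of polynomials.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{FR07} the degree is written in terms of an invariant $\gamma(Q)$ of Mather \cite[\S6]{Mat71}. It has the property that the codimension of the singularity is $(m-n)(\delta-1)+\gamma(Q)$ in the dimensions where $Q$ is the local algebra of a stable germ. Comparison with Proposition~\ref{trivial} shows that $\gamma(Q)$ is our $\gamma$. So (1) and (2) are the conclusions of that theorem, without its hypothesis on normal Euler classes. The relation between consecutive target dimensions, from which \cite{FR07} starts, is now a consequence: decreasing $m$ by one lowers all $\mu$ indices of each term by one.
\end{remark}

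\subsection{Examples.}
We check formula (\ref{S}) on the first known series.

\begin{description}
\item[$A_0$] For $Q=\C$ the variety $Y_r$ is a point and the product is empty, so $\ts_Q=1$.

\item[$A_1$] For $Q=\C[x]/(x^2)$ we have $Y_r=\PP^{r-1}$ and $E=\OO(1)$. Only $t_1^{r-1}$ contributes, so $\ts_Q=d_0$.

\item[$A_2$] For $Q=\C[x]/(x^3)$ a surjection $J_r\to N$ is given by a curve $x\mapsto vx+wx^2$ in $\C^r$ with $v\neq0$. The annihilator of its kernel is spanned by $v$ and $w+v^2$ in $\C^r\oplus\operatorname{Sym}^2\C^r\subset J_r^*$. Hence $Y_r$ is a birational image of the bundle of lines in $W=(\C^r/L)\oplus L^{\otimes2}$ over $\PP^{r-1}$, where $L=\OO(-1)$. There $t_1=c_1(L^*)$, and $t_2$ is the relative hyperplane class. The push-forward of $t_2^{r-1+j}$ to $\PP^{r-1}$ is the degree $j$ part of
\[\frac1{c(W)}=\frac{1-t_1}{1-2t_1}=1+\sum_{j\geq1}2^{j-1}t_1^j.\]
So $S_r=d_0^2+\sum_{j=1}^{r-1}2^{j-1}d_{-j}d_j$, in agreement with Ronga's formula \cite{Ron72}.
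\end{description}

\begin{remark}\label{credit}
The closest earlier proof is that of \cite{FR12}. The variety $Z$ and its birationality are Damon's \cite{Dam72}, and our treatment of them follows \cite[Sect.~4]{FR12}. From that point on, \cite[Sect.~5--7]{FR12} keeps the source group, expresses the push-forward as a sum of rational functions with virtual tangent Euler classes as denominators, and deduces stabilization from the form of this sum. Kazarian \cite[Sect.~6--7]{Kaz17} instead constructs a new smooth ambient space and computes its Gysin map. Here these steps are replaced by the two paragraphs proving Theorem~\ref{main}. Those methods do give more: they encode the whole series in finitely many data, whereas (\ref{S}) describes one truncation at a time.

Adding a complementary bundle is the classical way to derive the Thom-Damon theorem from trivial unfolding, and reduction to a trivial source is also used by Pragacz and Weber \cite{PW07} to prove Schur positivity. Expanding an Euler class in the target variables is a known device for computing individual coefficients. It is used for one dimensional sources in \cite[Sect.~2.3]{FM26}, and we recall it from the thesis of K\H om\H uves \cite{Kom10}, in combination with the localization formula.
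\end{remark}

\end{document}
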